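\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\cX{{\mathcal X}}
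\newcommand\an{\operatorname{an}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Sym{\operatorname{Sym}}

\title[Non-constructibility of affineness]
{Non-constructibility of affineness in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth family of complex varieties in which the affine
fibres are Zariski dense, while the generic fibre is not affine.
Thus affineness is not a constructible property in characteristic
zero. We derive consequences for cohomological dimension and for
local cohomology.
\end{abstract}

\maketitle

\section{Introduction}

By the \emph{affine locus} of a morphism of finite type $\cX \to T$
between noetherian schemes, we mean the set of those points of $T$,
closed or not, whose fibre is affine. Together with any point, this set
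contains a dense open subset of its closure (see \cite[8.10.5]{EGA4});
in other words, it is ind-constructible. Most of the usual properties of
fibres are in fact constructible (see \cite[\S 9]{EGA4}). For affineness
this would mean that, over an irreducible base, the generic fibre is
affine as soon as the affine fibres are dense.

\smallskip

This fails in positive and in mixed characteristics, by examples from
tight closure theory. Brenner and Katzman \cite{BK06} found a family over
the integers whose reduction is affine for infinitely many primes, and
non-affine for infinitely many others. The counterexample of Brenner and
Monsky \cite{BM10} to the localization problem yields a family over a
curve in characteristic $2$, with affine closed fibres and non-affine
generic fibre. Both come from torsors under vector bundles on projective
curves. The affineness of such a torsor is governed by slopes (see
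\cite{Br04,Br06}), and it jumps because a semistable bundle may be
destabilized by an arbitrarily high power of the Frobenius morphism.
This mechanism is not available in characteristic zero where, to our
knowledge, the question of constructibility has remained open.

\smallskip

In Theorem \ref{thm:main}, we answer it in the negative: \emph{there is a
smooth morphism of smooth complex varieties $\cX \to T$, with
quasi-affine fibres, such that $\cX_t$ is affine for a Zariski dense set
of closed points $t$, but is not affine for $t$ very general, nor for $t$
the generic point.} It follows that neither affineness nor cohomological
dimension is constructible, over any algebraically closed field of
characteristic zero (Proposition \ref{prop:field}). We also obtain a
statement on local cohomology with respect to two elements
(Proposition \ref{prop:local}).

\smallskip

We keep Brenner's idea of detecting instability by the affineness of a
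torsor, but we replace the curve with an irrational nef class $\theta$ on
a rational surface $S$. Using Cremona transformations, we construct a
bounded sequence of bundles on $S$ which are unstable with respect to
$\theta$, by amounts that tend to zero (Proposition \ref{prop:family}).
The closest earlier result is due to Lesieutre \cite{Le14}, who used the
eigenvector of a Cremona transformation in a similar way, to show that
nefness of $\bR$-divisors is not an open condition. For another
non-constructible property in characteristic zero, see \cite{LN26}.

\smallskip

The main step is to construct a variety that plays the role of a complete
curve of class $\theta$. This is a fixed quasi-affine variety $X$ over
$S$, such that the affineness of $X \times_S Z$, for an affine bundle
$Z \to S$, is controlled by slopes with respect to $\theta$
(Propositions \ref{prop:nonaffine} and \ref{prop:affine}). The variety
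$X$ is affine over a punctured surface singularity. In this situation
the obstruction to affineness is a compact set of seminorms. It satisfies
a maximum principle on the resolution graph (Proposition \ref{prop:max}),
an algebraic analogue of Rossi's local maximum modulus principle
\cite{Ro60}. Our graph contains a cycle, along which certain coordinates
are raised to the seventh power. The numerical data are chosen so that
the maximum principle becomes an equality, and this singles out the
class $\theta$.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field is $\bC$ unless stated otherwise. Varieties are
integral, separated and of finite type. A \emph{very general} point is a
closed point outside a countable union of proper closed subsets. We
identify line bundles with divisor classes, and often write them
additively. We refer to \cite{La04} for real divisor classes and for
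$\bQ$-twisted vector bundles $\cG\langle M \rangle$, and to \cite{Be90}
for spaces of multiplicative seminorms. The maximum of a function on the
empty set is $-\infty$.

If $q : Z \to Y$ is a torsor under a vector bundle $\cV$, the
affine-linear functions on its fibres form an extension
$0 \to \cO_Y \to \cE \to \cV^* \to 0$, which determines $Z$. We write
$Z = Z(\cE)$. The sheaf $q_*\cO_Z$ has an exhaustive increasing filtration
with subquotients $\Sym^j \cV^*$.

\section{Varieties over a punctured surface}
\label{sec:punctured}

In this section, $B$ is a smooth surface and $B \to B_0$ is a projective
birational morphism to a normal affine surface, which is an isomorphism
outside a point $o \in B_0$. We assume that the reduced fibre over $o$ is
a union $C = \bigcup_v C_v$ of smooth rational curves. It is connected,
with negative definite intersection matrix. We put
$B^\circ := B \setminus C$, and we fix an effective divisor
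$\Delta = \sum \Delta_v C_v$ such that $-\Delta$ is ample. We denote by
$\cO_v$ the local ring of $B$ at the generic point of $C_v$, and by
$|\cdot|_v := \exp(-\ord_{C_v})$ the associated absolute value of
$\bC(B)$.

\subsection{A maximum principle}

Let $X$ be a variety with a dominant affine morphism
$\pi : X \to B^\circ$. Put $A := \cO(X)$; this algebra need not be
noetherian. The generic fibre of $\pi$ has coordinate ring
$R := A \otimes_{\cO(B_0)} \bC(B)$. Let $A_v := A \cdot \cO_v \subset R$.

We denote by $K_v = K_v(X)$ the set of multiplicative seminorms on $R$
that extend $|\cdot|_v$ and are at most $1$ on $A$. If $\varpi$ is a
uniformizer of $\cO_v$, then $K_v$ is the spectrum of the completion of
$R$ for the seminorm $\inf \{ e^{-n} : g \in \varpi^n A_v \}$. By
\cite[Thms.~1.2.1 and 1.3.1]{Be90}, this space is compact, it is empty
only if $A_v = R$, and $\max_{K_v} |g|$ is the spectral radius of $g$
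otherwise. In either case,
\begin{equation}\label{eqn:spectral}
|g| < 1 \text{ on } K_v \quad \Longrightarrow \quad
g^n \in A_v \text{ for all } n \gg 0.
\end{equation}
Given a line bundle $\cL$ on $B$ and $f \in H^0(X,\pi^*\cL)$, we define
$|f|$ on $K_v$ by trivializing $\cL$ over $\cO_v$.

\begin{proposition}\label{prop:max}
{\rm (i)} For $f$ as above and for any $v$, we have
$$
(- C_v^2) \max_{K_v} \log |f| \le \cL \cdot C_v +
\sum_w (C_v \cdot C_w) \max_{K_w} \log |f|,
$$
where $w$ runs over the indices such that $C_w \ne C_v$ meets $C_v$.

\smallskip

\noindent
{\rm (ii)} If $X$ is not affine, then every $K_v$ is non-empty.
\end{proposition}

\begin{proof}
Let $B'$ be either $B$, or the normal surface obtained by contracting one
curve $C_v$. That surface is projective over $B_0$, and any line bundle
of degree $0$ on $C_v$ descends to it (see
\cite[Thm.~2.3, Cor.~2.6]{Ar62}).

Let $\cR$ be the direct image of $\cO_X$ on $B'$. Let $\cA \subset \cR$
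be the subsheaf generated by $A$, and let $\cA' \subset \cR$ be the
subsheaf of sections that lie in $A_w$ at the generic point of each
non-contracted curve $C_w$. These sheaves are quasi-coherent, and
$\cA \subset \cA'$. They coincide over the quasi-affine variety
$B^\circ$, and $\cA = \cA'$ at the generic points just mentioned. So
$\cA'/\cA$ is a union of subsheaves with finite support.

Choose an invertible ideal $\cI \subset \cO_{B'}$ with $H^1(B',\cI) = 0$,
for instance a high power of an ample ideal. The functor $H^1(B',-)$ is
right exact on quasi-coherent sheaves, as the fibres of $B' \to B_0$ have
dimension at most $1$. Since $\cI\cA$ is a quotient of a direct sum of
copies of $\cI$, we obtain
\begin{equation}\label{eqn:h1}
H^1(B',\cI\cA) = 0.
\end{equation}
Thus $H^0(B',\cI\cA')$ surjects onto each stalk of $\cI\cA'/\cI\cA$. But
$H^0(B',\cI\cA')$ is contained in $H^0(B',\cR) = A$. Hence
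\begin{equation}\label{eqn:almost}
\cI \cA' \subset \cA.
\end{equation}

(i) Contract $C_v$ to a point $s \in B'$. Choose rational numbers
$r_w > \max_{K_w} \log|f|$ for the neighbours $w$ of $v$, and define
$r_v$ by
$$
\big( \cL + r_v C_v + \textstyle\sum_w r_w C_w \big) \cdot C_v = 0.
$$
For $k$ sufficiently divisible, $k(\cL + r_v C_v + \sum_w r_w C_w)$ has a
generator $\sigma$ over a neighbourhood of $s$. Then $g := f^k/\sigma$
lies in $\cR_s$, and $|g| < 1$ on each $K_w$. By (\ref{eqn:spectral}),
$g^n \in \cA'_s$ for $n \gg 0$. By (\ref{eqn:almost}),
$\cI_s \, g^n \subset \cA_s \subset A_v$. Letting $n \to \infty$, we get
$|g| \le 1$ on $K_v$, that is, $\log|f| \le r_v$. It remains to let each
$r_w$ decrease to $\max_{K_w} \log|f|$.

(ii) Suppose that one $K_v$ is empty. Then all of them are, by (i) with
$f = 1$ and the connectedness of $C$. Take $B' = B$ and
$\cI = \cO_B(-m\Delta)$ with $m \gg 0$. Then $\cA' = \cR = \cI\cR$, so
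that $\cA = \cR$ by (\ref{eqn:almost}). Since $X \to B$ is affine,
(\ref{eqn:h1}) shows that $H^i(X,\cO_X) = 0$ for all $i > 0$.

Let $f_1,\ldots,f_r$ generate the ideal of $o$ in $\cO(B_0)$. Their Koszul
complex on $X$ is exact and has acyclic terms. So they generate the unit
ideal of $A$. As each open subset $X_{f_i}$ is affine, so is $X$.
\end{proof}

\subsection{A criterion for non-affineness}

Let $U$ be a variety with a flat surjective morphism $p : U \to B$. Put
$U^\circ := p^{-1}(B^\circ)$ and $U_v := p^{-1}(C_v)$. We consider the
condition
\begin{equation}\tag*{$(*)_v$}
H^0(U_v, p^*\cM) = 0 \ \text{ for all } \cM \in \Pic(C_v)
\text{ of negative degree.}
\end{equation}

\begin{lemma}\label{lem:negative}
{\rm (i)} If $(*)_v$ holds for all $v$, then $U^\circ$ is not affine.

\smallskip

\noindent
{\rm (ii)} Let $U' \to U$ be a torsor under a vector bundle $\cV$ whose
restriction to $U_v$ is globally generated. If $U$ satisfies $(*)_v$,
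then so does $U'$.
\end{lemma}

\begin{proof}
(i) Any $f \in \cO(U^\circ)$ is a section of $p^*\cO_B(E)$ for some
effective divisor $E$ supported on $C$. If $E \neq 0$, it has a component
$C_v$ with $E \cdot C_v < 0$. The section vanishes on $U_v$, so we may
replace $E$ with $E - C_v$. By induction, $\cO(U^\circ) = \cO(U)$. If
$U^\circ$ were affine, it would be a retract of $U$, hence closed in $U$.
This is absurd.

(ii) On $U_v$, each $\Sym^j \cV^*$ is a subbundle of a trivial bundle.
So the assertion follows by using the filtration of $\cO_{U'}$.
\end{proof}

\subsection{Forcing equations}

We keep the above notation. Let $U_v^{\an}$ be the Berkovich space of the
generic fibre of $p$, relative to $|\cdot|_v$. Its elements are the scheme
points of that fibre, equipped with an absolute value on their residue
field that extends $|\cdot|_v$. Let $U_v^0 \subset U_v^{\an}$ consist of
the elements whose valuation ring has a centre on $U$.

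The next result uses forcing algebras, in the sense of Hochster
\cite{Ho94}, to confine the sets $K_v$ without destroying the
conditions $(*)_v$.

\begin{proposition}\label{prop:forcing}
Assume that $p$ is quasi-affine, and let $\Omega_v \subset U_v^{\an}$ be
open neighbourhoods of the $U_v^0$. Then there is a torsor $U' \to U$
under a globally generated vector bundle, such that $X := U'^\circ$ is
affine over $B^\circ$ and each $K_v(X)$ is mapped into $\Omega_v$.
\end{proposition}

\begin{proof}
We may view $U$ as an open subset of $\overline{U} = \Spec_B \cB$, for a
quasi-coherent subalgebra $\cB \subset p_*\cO_U$ of finite type. Choose
coherent $\cO_B$-submodules $\cF, \cG \subset \cB$ such that $\cF$
generates the algebra $\cB$, and $\cG$ generates an ideal with zero locus
$\overline{U} \setminus U$. Write $|\cF|$ for the maximum of the absolute
values of a set of generators of $\cF$ over $\cO_v$, and likewise for
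other modules. The sets
$$
\{ |\cF| \le \rho, \ |\cG| \ge \rho^{-1} \} \subset U_v^{\an}
$$
are compact, and they decrease to $U_v^0$ as $\rho$ decreases to $1$. So
we may fix $\rho > 1$ such that they are contained in the $\Omega_v$. Choose
an integer $q$ with $\rho^q \ge e^{\Delta_v}$ for all $v$.

Let $(\cF',\cG')$ be one of the pairs $(\cF^q,\cO_B)$ and
$(\cO_B,\cG^q)$, the powers being taken in $\cB$. For $m \gg 0$, the sheaves
$\cF'(-(m+1)\Delta)$ and $\cG'(-m\Delta)$ are generated by finitely many
global sections, $f_k$ and $g_1,\ldots,g_r$ respectively. These are
regular functions on $U$. The $g_i$ generate the invertible ideal
$\cJ := p^*\cO_B(-m\Delta)$, and $f_k^m$ is a section of $\cJ^{m+1}$. Thus
the equation
\begin{equation}\label{eqn:forcing}
f_k^m = \sum_{|\nu| = m} w_\nu \, g^\nu \qquad (w_\nu \in \cJ),
\end{equation}
where $g^\nu$ runs over the monomials of degree $m$, defines a torsor under
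the kernel of the surjection $\bigoplus_\nu \cJ \to \cJ^{m+1}$. This kernel
is generated by the global relations
$g_i \cdot (g_j g^\kappa) = g_j \cdot (g_i g^\kappa)$ with
$|\kappa| = m-1$, as one sees on the open set where a given $g_i$
generates $\cJ$.

Let $U'$ be the fibre product of these torsors, for both pairs and all
$k$. The $w_\nu$ are regular functions on $U'$, so $|w_\nu| \le 1$ on
$K_v(X)$. Hence (\ref{eqn:forcing}) gives
$|\cF'| \le e^{\Delta_v} |\cG'|$. Thus $|\cF| \le \rho$ and
$|\cG| \ge \rho^{-1}$ on $K_v(X)$.

We finally check that $X \to B^\circ$ is affine, by using the second
pair. The $f_k$ are then functions on $B_0$, and the affine open sets
$B_{f_k}$ cover $B^\circ$. Each $U_{g_i} = \overline{U}_{g_i}$ is affine
over $B$, so each $X_{f_k g_i}$ is affine. By (\ref{eqn:forcing}), the
$g_i$ generate the unit ideal of $\cO(X_{f_k})$. Hence $X_{f_k}$ is affine.
\end{proof}

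\section{Vector bundles on a rational surface}

\subsection{An irrational nef class}

Embed an elliptic curve in $\bP^1 \times \bP^1$ by two very general line
bundles of degree $2$, and blow up nine very general points of that curve.
Let $S$ be the resulting surface, and $D \subset S$ the strict transform of
the curve. Then $D = -K_S$, $D^2 = -1$, and
\begin{equation}\label{eqn:injective}
\Pic(S) \longrightarrow \Pic(D) \quad \text{is injective.}
\end{equation}
Denote by $\zeta : S \to \bP^1$ the first projection, by $F$ the class of
its fibres, by $F'$ the class of the other ruling, and by
$E_1,\ldots,E_9$ the exceptional curves. The classes
$$
\alpha := F' - E_1 - E_2, \qquad \beta := E_3 - E_4 + 3(D + E_1)
$$
are orthogonal to $D$, and satisfy $\alpha^2 = \beta^2 = -2$,
$\alpha \cdot \beta = 3$, $\alpha \cdot F = 1$, $\beta \cdot F = 6$. Put
$P := 4\alpha + 3\beta$ and $N := \beta - 6\alpha$. Then
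$$
P^2 = 22, \quad N^2 = -110, \quad P \cdot N = 0, \quad
P \cdot F = 22, \quad N \cdot F = 0.
$$
So the classes
$$
\theta := \sqrt{5}\, P - N, \qquad \bar\theta := \sqrt{5}\, P + N
$$
span irrational rays in the boundary of the positive cone. We have
\begin{equation}\label{eqn:numbers}
\begin{gathered}
\theta \cdot F = \theta \cdot P = 22\sqrt{5}, \qquad
\theta \cdot N = 110, \qquad \theta \cdot D = 0, \\
\theta \cdot \alpha = \sqrt{5} - 15, \qquad
\bar\theta \cdot \alpha = \sqrt{5} + 15.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nef}
{\rm (i)} The nef cone of $S$ contains $\theta$, and is stable under the
reflections $s_\alpha$, $s_\beta$.

\smallskip

\noindent
{\rm (ii)} If a real class $M$ satisfies $M \cdot \theta > 0$ and
$M \cdot D > 0$, then $M + c\,\theta$ is ample for all $c \gg 0$.
\end{lemma}

\begin{proof}
(i) By (\ref{eqn:injective}), every curve meets $D$. By adjunction, the
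irreducible curves of negative square are thus $D$ and the $(-1)$-curves.

Let $I$ be the set of non-zero integral classes $g$ in the boundary of
the positive cone with $g \cdot D = 0$. If $E$ is a $(-1)$-curve, then
$E + D \in I$. Conversely, if $g \in I$, then $\chi(g-D) = 1$ and
$h^2(g-D) = h^0(-g) = 0$, so that $g - D$ is effective. Hence a class is
nef if and only if it lies in the closed positive cone, and is
non-negative on $D$ and on all $g - D$ with $g \in I$. This description
is invariant under $s_\alpha$ and $s_\beta$. Moreover,
$\theta \cdot (g - D) = \theta \cdot g > 0$ by the Hodge index theorem,
since the ray of $\theta$ is irrational.

(ii) Consider a pseudo-effective class orthogonal to $\theta$. In its
Zariski decomposition, the positive part is a multiple of $\theta$ by the
Hodge index theorem, and the negative part is a multiple of $D$ by the
above. So $M$ is positive on all non-zero such classes. The assertion
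follows from Kleiman's criterion, by compactness.
\end{proof}

\subsection{A sequence of unstable bundles}

The isometry $s_\alpha s_\beta$ has trace $7$ on the plane spanned by
$\alpha,\beta$, and its eigenvectors there are $\theta,\bar\theta$. Let
$\gamma$ be this isometry or its inverse, chosen so that
$\gamma(\theta) = \mu\,\theta$ with $\mu > 1$. For $n \ge 0$, put
$$
F_n := \gamma^n(F), \quad F'_n := \gamma^n s_\alpha(F) = \gamma^n(F+\alpha),
\quad L_n := F_n - F'_n = - \gamma^n(\alpha).
$$
By (\ref{eqn:numbers}), we have
\begin{equation}\label{eqn:degrees}
F_n \cdot \theta = 22\sqrt{5}\,\mu^{-n}, \qquad
L_n \cdot \theta = (15 - \sqrt{5})\,\mu^{-n},
\end{equation}
and $\mu^{-n} L_n$ tends to a negative multiple of $\theta$.

Each of $F_n$, $F'_n$ is a nef class $G$ with $G^2 = 0$ and
$G \cdot D = 2$. Such a class defines a pencil without base points.
Indeed, $h^0(G) \ge 2$ by Riemann--Roch. The moving part of $|G|$ is
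$c\,G$ with $0 < c \le 1$, by the Hodge index theorem. Its degree $2c$ on
$D$ is even by adjunction, so $c = 1$. Since $F_n \cdot F'_n = 1$, we
obtain birational morphisms
$$
\pi_n : S \longrightarrow \bP^1 \times \bP^1, \qquad
\pi_n^*\cO(1,0) = F_n, \quad \pi_n^*\cO(1,-1) = L_n.
$$
Fix a non-split extension
$$
0 \longrightarrow \cO(1,-1) \longrightarrow V \longrightarrow \cO(-1,1)
\longrightarrow 0
$$
on $\bP^1 \times \bP^1$, and put $V_n := \pi_n^* V$. This is a non-split
extension of $L_n^{-1}$ by $L_n$, with $c_1 = 0$, $c_2 = 2$ and
$H^0(S,V_n) = 0$.

\begin{lemma}\label{lem:sub}
For any invertible subsheaf $M \subset V_n$ and any nef class $H$, we have
$M \cdot H \le \max(0, L_n \cdot H)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is saturated. Then the map $M \to V_n$ vanishes on
a finite scheme, of length $l = 2 + M^2$. Restricting to $D$, on which
$L_n$ has degree $0$, we get $M \cdot D \le 0$. Also,
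$h^2(-M) = h^0(M - D) = 0$, as $V_n$ has no sections. Hence
$$
h^0(-M) \ge \chi(-M) = (l - M \cdot D)/2.
$$
If $M \cdot D < 0$, then $-M$ is effective and $M \cdot H \le 0$. If
$M \cdot D = 0$, then $M|_D$ is isomorphic to $L_n^{\pm 1}|_D$, and hence
$M \simeq L_n^{\pm 1}$ by (\ref{eqn:injective}). But there is no non-zero
map $L_n^{-1} \to V_n$, since the extension is non-split and
$H^0(S,L_n^2) = 0$. Thus $M \simeq L_n$.
\end{proof}

We say that a vector bundle on $S$ is \emph{$\theta$-positive} if it has a
filtration by subbundles, each subquotient of which is a quotient of a
direct sum of line bundles $M$ with $M \cdot \theta > 0$. For an exact
sequence of vector bundles
\begin{equation}\label{eqn:ext}
0 \longrightarrow \cO_S \longrightarrow \cE \longrightarrow \cW
\longrightarrow 0,
\end{equation}
we consider the following two conditions:

\smallskip

\noindent
(S) Every invertible subsheaf $M$ of every $\Sym^j \cW$ satisfies
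$M \cdot \theta \le 0$.

\smallskip

\noindent
(U) There is a subbundle $\cE'$ with $\cO_S \subset \cE' \subset \cE$,
such that $\cE \otimes \cE' \otimes \cE'$ is $\theta$-positive.

\begin{lemma}\label{lem:unstable}
For each $n$, there is an extension {\rm (\ref{eqn:ext})} with
$\cW = (\Sym^8 V_n)^{\oplus 14}$ that satisfies {\rm (U)}.
\end{lemma}

\begin{proof}
The exact sequence
$0 \to \cO \to \cO(7)^{\oplus 8} \to \cO(8)^{\oplus 7} \to 0$ on $\bP^1$
yields an exact sequence on $\bP^1 \times \bP^1$:
$$
0 \longrightarrow \cO(0,-8) \longrightarrow \cO(7,-8)^{\oplus 8}
\longrightarrow \cO(8,-8)^{\oplus 7} \longrightarrow 0.
$$
Push out the sum of two copies along a surjection
$\cO(0,-8)^{\oplus 2} \to \cO$. We obtain an extension $\cE'$ of
$\cO(8,-8)^{\oplus 14}$ by $\cO$, which is a quotient of
$\cO(7,-8)^{\oplus 16}$.

The bundle $(\Sym^8 V)^{\oplus 14}$ contains $\cO(8,-8)^{\oplus 14}$, and
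the quotient is filtered by line bundles $\cO(j,-j)$ with $j \ge -8$. As
$H^2(\cO(-j,j)) = 0$, the extension $\cE'$ is the restriction of an
extension $\cE$ of $(\Sym^8 V)^{\oplus 14}$ by $\cO$.

Now pull back by $\pi_n$. Then $\cE \otimes \cE' \otimes \cE'$ is filtered
by quotients of sums of the line bundles $3(8L_n - F_n)$ and
$2(8L_n - F_n) + jL_n$ with $j \ge -8$. By (\ref{eqn:degrees}), all of them
have degree at least
$$
(8L_n - 2F_n) \cdot \theta = (120 - 52\sqrt{5})\,\mu^{-n} > 0. \qedhere
$$
\end{proof}

\subsection{A bounded family}

\begin{proposition}\label{prop:family}
There exist a smooth fibre of $\zeta$, a smooth variety $T$, and a family
of extensions $0 \to \cO_S \to \cE_t \to \cW_t \to 0$ parametrized by $T$,
such that:

\smallskip

\noindent
{\rm (i)} Every $\cW_t$ is trivial on that fibre.

\smallskip

\noindent
{\rm (ii)} Condition {\rm (U)} holds for a dense set of closed points $t$.

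\smallskip

\noindent
{\rm (iii)} Condition {\rm (S)} holds for very general $t$.
\end{proposition}

\begin{proof}
Fix an ample class $H$. We only consider those $n$ that are large enough to
have $L_n \cdot H < 0$ and $L_n \cdot F < 0$. By Lemma \ref{lem:sub}, $V_n$
has no invertible subsheaf of positive degree on $F$, so it is trivial on
the general fibre of $\zeta$. Choose a smooth fibre on which all the $V_n$
are trivial.

By the same lemma, the $V_n$ are slope semistable for $H$. Since their Chern
classes are fixed, they form a bounded family (see
\cite[Thm.~3.3.7]{HL10}). Stratify a parameter scheme by affine varieties
over which the cohomology groups of $\Sym^8 V_t^*$ have constant dimension.
The total spaces of the bundles of extension classes then form a scheme of
finite type. It carries a family of bundles $V_t$ of rank $2$ and trivial
determinant, and a family of extensions of
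$\cW_t := (\Sym^8 V_t)^{\oplus 14}$ by $\cO_S$. The data of Lemma
\ref{lem:unstable} occur at certain points $t_n$.

Let $T$ be minimal among the closed subsets that contain $t_n$ for
infinitely many $n$. Then $T$ is irreducible, and its proper closed subsets
contain $t_n$ for only finitely many $n$. Replacing $T$ with a smooth dense
open subset, we obtain (i) and (ii).

Let $M \in \Pic(S)$ satisfy $M \cdot \theta > 0$. The points $t \in T$ for
which there is a non-zero map $M \to V_t$ form a closed subset. By Lemma
\ref{lem:sub} and (\ref{eqn:degrees}), it does not contain $t_n$ for
$n \gg 0$. As $\Pic(S)$ is countable, a very general $V_t$ has no
invertible subsheaf of positive degree on $\theta$.

This property passes to symmetric powers, by an argument of Bogomolov
\cite{Bo78}. Suppose that $M \subset \Sym^k V_t$ with $M \cdot \theta > 0$.
Any invariant of binary forms, of degree $e > 0$, yields a section of $-eM$,
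which vanishes as $\theta$ is nef. By Hilbert's description of null forms,
the binary form defined by $M$ over $\bC(S)$ has a linear factor of
multiplicity $j > k/2$. This factor defines a saturated invertible subsheaf
$M' \subset V_t$ and a non-zero map $M \to (2j-k)M'$. So
$M' \cdot \theta > 0$, a contradiction. Finally, each $\Sym^j \cW_t$ is a
direct sum of bundles $\Sym^k V_t$. This proves (iii).
\end{proof}

From now on, we choose the coordinate on $\bP^1$ so that the fibre in
Proposition \ref{prop:family} is $\zeta^{-1}(0)$.

\section{Construction of the family}

\subsection{The base surface}

The elliptic modular surface of $\Gamma_1(6)$ is rational. It has a fibre
of type $I_6$, and six disjoint sections of square $-1$ that meet distinct
components of that fibre (see \cite{Be82}). Number these components
$C_0,\ldots,C_5$ cyclically. Denote by $C_6$ the section that meets $C_0$,
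and by $\Gamma_3$ the section that meets $C_3$. Blow up six general points
of $C_6$ and one general point of $C_0$, and let $\Gamma_0$ be the
exceptional curve over the last point. Keeping the same names for strict
transforms, we have
$$
C_0^2 = -3, \qquad C_1^2 = \cdots = C_5^2 = -2, \qquad C_6^2 = -7.
$$
For $i = 0,3$, the curve $\Gamma_i$ meets $C := C_0 \cup \cdots \cup C_6$
transversally at a single point, which lies on $C_i$.

The divisor $C_0 + \cdots + C_5 + \frac{1}{2} C_6$ has non-positive degree
on each $C_v$, and negative degree on $C_0$. So the connected curve $C$ is
negative definite, and it can be contracted to a point of a normal algebraic
space (see \cite[Cor.~6.12]{Ar70}). Let $B_0$ be a connected affine
\'etale neighbourhood of that point, in which it has a single preimage $o$.
Base change yields $B \to B_0$ as in Section \ref{sec:punctured}. We still
write $\Gamma_0,\Gamma_3$ for the pull-backs of these curves.

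The elliptic fibration induces a flat morphism $B \to \bP^1$, which
restricts to an isomorphism on $C_6$. Composing with an automorphism of
$\bP^1$, we may assume that it maps $C_0,\ldots,C_5$ to $0$, and that it is
smooth over the critical values of $\zeta$.

\subsection{A quasi-affine variety}

Let $Q := S \times S \times \bP^1$, with the morphism
$(\zeta_1,\zeta_2) : Q \to \bP^1 \times \bP^1$ given by $\zeta$ on the first
two factors. Its fibre at $(0,0)$ is $Q_0 \simeq (\bP^1)^3$. We write
classes on $Q$ as triples, and we put
$$
\Phi := (F,0,0), \qquad \Psi := (-D,-D,1), \qquad d := 110,
$$
$$
\lambda_1 := (5P,-N,0), \quad \lambda_2 := (-5N,5P,0), \quad
\lambda_3 := d\,\Psi + 2\lambda_1 + 2\lambda_2.
$$
The restriction of $\lambda_i$ to $Q_0$ is the pull-back of $\cO(d)$ from
the $i$th factor. Let $\Lambda$ be the lattice with basis
$\lambda_1,\lambda_2,\lambda_3$. Then $\Lambda_\bR$ contains $\Psi$, and
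also the nef class
$$
\Theta := \lambda_1 + \lambda_2/\sqrt{5} = (\sqrt{5}\,\theta, \theta, 0).
$$
By (\ref{eqn:numbers}), we have
\begin{equation}\label{eqn:null}
M_1 \cdot \theta + \sqrt{5}\, M_2 \cdot \theta = 0
\quad \text{for all } (M_1,M_2,m) \in \Lambda.
\end{equation}
By Lemma \ref{lem:nef}, the class $\lambda_2 + \Psi + r\Phi + c\,\Theta$ is
ample for $c \gg r \gg 0$. So we may fix an ample class of the form
$$
H = \lambda_0 + r_0 \Phi,
$$
where $\lambda_0 \in \Lambda$ and $r_0$ is an integer.

Let $\Sigma$ be the blow-up of $\bP^1 \times \bP^1$ at $(0,0)$, with the
strict transform of $\{0\} \times \bP^1$ removed. It is affine over
$\bP^1 \times \bP^1$. Put $Y := \Sigma \times_{\bP^1 \times \bP^1} Q$. This is
a smooth variety. The flat morphism $\zeta_1 : Y \to \bP^1$ is smooth away
from the critical values of $\zeta$, and its fibre at $0$ is
$Q_0 \times \bA^1$. Hence $B \times_{\bP^1} Y$ is a smooth variety, flat
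over $B$. Let
$$
G \longrightarrow B \times_{\bP^1} Y
$$
be the $\bG_m^3$-torsor of isomorphisms
$\lambda_i \simeq \cO_B(2d\,\Gamma_3)$, $i = 1,2,3$. Away from $\Gamma_3$,
it is the pull-back of
$\widehat{Y} := \Spec_Y \bigoplus_{\lambda \in \Lambda} \lambda$. In
particular, local sections of any $\lambda \in \Lambda$ are rational
functions on $G$. The morphism $G \to B$ is quasi-affine, since the
pull-back of $\lambda_0$ to $G$ is relatively ample and comes from $B$.

Let $(z_{i0} : z_{i1})$ be coordinates on the $i$th factor of $Q_0$. Over a
neighbourhood of $(0,0)$, choose a pair $y_i = (y_{i0},y_{i1})$ of sections
that generate $\lambda_i$ and restrict to $(z_{i0}^d, z_{i1}^d)$ on $Q_0$.
Consider the tuples $u = (u_{ik})$ of six local sections of the pull-back
of $\cO_B(2\Gamma_0)$ to $G$, such that
\begin{equation}\label{eqn:cong}
u_{ik} = y_{ik} \ \text{ over } C_1 + C_2, \qquad
u_{ik} = y_{ik}^7 \ \text{ over } C_4 + C_5.
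\end{equation}
They form a torsor over $G$ under the pull-back of $\cN^{\oplus 6}$, where
$$
\cN := \cO_B(2\Gamma_0 - C_1 - C_2 - C_4 - C_5).
$$
Note that $\cN \cdot C_v \ge 0$ for $v \neq 3$. Let $U$ be the open subset of
this torsor on which none of the pairs $u_i = (u_{i0},u_{i1})$ vanishes. It is
a smooth variety, and $p : U \to B$ is flat, surjective and quasi-affine.

We now define two families of continuous real functions on the spaces
$U_v^{\an}$. Any $x \in U_v^{\an}$ has a centre on the projective variety $Q$.
For $\lambda = \sum a_i \lambda_i \in \Lambda$, choose a generator $s$ of
$\lambda$ at that centre, and put
$$
\ell_\lambda(x) := \log |s(x)|, \qquad
\ell'_\lambda(x) := \sum_i a_i \log \| u_i(x) \|,
$$
where $\|\cdot\|$ is the maximum norm. The first function is independent of
$s$; it is continuous, being the logarithm of a model metric. Both functions
are additive in $\lambda$, and we extend them linearly to $\Lambda_\bR$.

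Put $e_1 = e_2 = 1$ and $e_4 = e_5 = 7$. For these four values of $v$, let
$\Omega_v \subset U_v^{\an}$ be the open set given by
$$
|\zeta_2| < 1, \qquad
\| u_i - y_i^{e_v} \| < \| y_i \|^{e_v} \quad (i = 1,2,3),
$$
where powers of pairs are taken coordinatewise. It contains $U_v^0$, by the
definition of $\Sigma$ and by (\ref{eqn:cong}). On $\Omega_v$ the centre lies
in $Q_0$, so that $\ell_{\lambda_i} = \log\|y_i\|$. Hence
\begin{equation}\label{eqn:relation}
\ell'_\lambda = e_v \, \ell_\lambda \ \text{ on } \Omega_v
\qquad (v = 1,2,4,5).
\end{equation}
For the other $v$, put $\Omega_v := U_v^{\an}$. Proposition
\ref{prop:forcing} now yields a torsor $U' \to U$, and we set
$$
X := U'^\circ.
$$
This is a smooth variety, affine over $B^\circ$ and hence quasi-affine. We
regard $Q$, and all the varieties lying over it, as varieties over $S$ via
the first factor.

In the next two subsections, we fix an extension (\ref{eqn:ext}) such that
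$\cW$ is trivial on $\zeta^{-1}(0)$, and we put $Z := Z(\cE)$. The extension
splits on that fibre. So $\cE$ and $Z$ are trivial there as well.

\subsection{Non-affine fibres}

\begin{proposition}\label{prop:nonaffine}
If {\rm (S)} holds, then $X \times_S Z$ is not affine.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:negative}, it suffices to check $(*)_v$ for
$U \times_S Z$ and all $v$.

Let $v = 3$. The preimage of $C_3$ is the product of the smooth variety $U_3$
with an affine space. It suffices to show that a general point of $U_3$ lies on
a section of $U_3 \to C_3$. A section of $G$ over $C_3$ is given by a point of
$\bA^1$ together with three pairs $(z_{i0},z_{i1})$ of sections of
$\cO_B(2\Gamma_3)|_{C_3} \simeq \cO(2)$, each pair having no common zero. Along
it, $y_{ik} = z_{ik}^d$. Given non-zero constants $u_{ik}$, we can satisfy
(\ref{eqn:cong}) by prescribing non-zero values for $z_{ik}$ at the two points
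$C_2 \cap C_3$ and $C_3 \cap C_4$. The values at a third point remain arbitrary,
and for general values the pairs have no common zero. This gives the required
sections.

For $v \neq 3$, it suffices to check $(*)_v$ for $G \times_S Z$. Indeed,
$\cN|_{C_v}$ is globally generated, so Lemma \ref{lem:negative} (ii) applies.
Moreover, the loci $u_i = 0$ have codimension at least $2$ in the preimage of
$C_v$, which is smooth. If $v \neq 3,6$, then the preimage of $C_v$ in
$G \times_S Z$ is the product of $C_v$ with a variety, and $(*)_v$ is clear.

The preimage of $C_6$ is $\widehat{Y} \times_S Z$. We decompose its structure
sheaf into weight spaces and then filter it, as is done for extensions of
abelian varieties in \cite{Bri09}. This reduces us to showing that
\begin{equation}\label{eqn:vanishing}
H^0 \big( Y, \Sym^j \cW \otimes \lambda \otimes \zeta_1^*\cO(-n) \big) = 0
\end{equation}
for all $j \ge 0$, $n > 0$ and $\lambda = (M_1,M_2,m) \in \Lambda$. Put
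$$
\cF_1 := \zeta_*(\Sym^j \cW \otimes M_1), \qquad \cF_2 := \zeta_* M_2.
$$
Near $0$, the fibres of $\zeta$ are smooth and $\cW$ is trivial on them. So
these direct images commute with base change there. Hence the direct image of
$\Sym^j \cW \otimes \lambda$ on $\Sigma$ is a direct sum of line bundles
$\cO(a,b)$, where $\cO(a)$ is a summand of $\cF_1$ and $\cO(b)$ is a summand of
$\cF_2$. By (S) and the nefness of $\theta$, we have
$$
a\, F \cdot \theta \le M_1 \cdot \theta, \qquad
b\, F \cdot \theta \le M_2 \cdot \theta.
$$
Thus $a + \sqrt{5}\, b \le 0$, by (\ref{eqn:null}).

On the other hand, for $c \in \bC^*$, the curve $\zeta_1 = c$ and the strict
transform of the curve $\zeta_2 = c\,\zeta_1$ are complete curves in $\Sigma$.
Each of these two families covers a dense subset. If $\cO(a-n,b)$ has a
non-zero section on $\Sigma$, it follows that $b \ge 0$ and $a - n + b \ge 0$.
Then $a + \sqrt{5}\, b \ge n > 0$, a contradiction. This proves
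(\ref{eqn:vanishing}).
\end{proof}

\subsection{Affine fibres}

\begin{proposition}\label{prop:affine}
If {\rm (U)} holds, then $X \times_S Z$ is affine.
\end{proposition}

\begin{proof}
Suppose that it is not. By Proposition \ref{prop:max}, the compact sets
$K_v := K_v(X \times_S Z)$ are non-empty. They are mapped into $\Omega_v$, so
that (\ref{eqn:relation}) holds on them.

Local sections of $\cE$ are functions on $Z$. For $x \in K_v$, let $\xi(x)$ be
the maximum of $\log|s(x)|$, where $s$ runs over a basis of $\cE$ at the centre
of $x$ on $S$. Define $\xi'$ in the same way from $\cE'$. These functions are
continuous. Since $\cO_S \subset \cE' \subset \cE$, we have
\begin{equation}\label{eqn:xi}
0 \le \xi' \le \xi.
\end{equation}
With the bundles $\cG = \cO_S$, $\cE$, $\cE \otimes \cE' \otimes \cE'$ we
associate the functions $\varphi_\cG = 0$, $\xi$, $\xi + 2\xi'$ respectively.

Given non-empty compact subsets $K'_w \subset K_w$ and a continuous real
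function $\varphi$ on the disjoint union of the $K_w$, put
$$
\delta_v(\varphi;K') := \sum_{w=0}^6 (C_v \cdot C_w) \max_{K'_w} \varphi.
$$
This is continuous in $\varphi$ for uniform convergence. Finally, put
$$
h^v_\lambda := \ell_\lambda \quad (v = 0,1,5,6), \qquad
h^v_\lambda := \ell'_\lambda \quad (v = 2,3,4),
$$
and let $d_v$ be the degree of $C_v \to \bP^1$. Thus $d_6 = 1$, and $d_v = 0$
for $v \le 5$.

\medskip

\noindent
\emph{Step 1.} Let $\lambda \in \Lambda_\bQ$ and $r \in \bQ$ be such that
$\cG\langle \lambda + r\Phi \rangle$ is ample on $Q$. We claim that
\begin{equation}\label{eqn:step1}
\delta_v(\varphi_\cG + h^v_\lambda; K) \ge - r\, d_v.
\end{equation}
Here and in Step 3, $v$ is arbitrary if $\cG$ is $\cO_S$ or $\cE$, and $v = 6$
if $\cG$ is the third bundle.

Let $v \in \{0,1,5,6\}$. For $k$ large and divisible,
$\Sym^k \cG \otimes k(\lambda + r\Phi)$ is generated by finitely many global
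sections. They define sections $f_j$ over $X \times_S Z$ of a line bundle $\cL$
from $B$, which is the pull-back of $\cO_{\bP^1}(kr)$ twisted by a multiple of
$\Gamma_3$. We have $\cL \cdot C_v = k r d_v$, and
$$
\max_j \log |f_j| = k\,(\varphi_\cG + \ell_\lambda)
$$
on each $K_w$. So the claim follows from Proposition \ref{prop:max} (i), applied
to each $f_j$.

Let $v \in \{2,3,4\}$, and write $\lambda = \sum a_i \lambda_i$. Restricting to
$Q_0$, where $\cG$ is trivial, we see that $a_i > 0$. For $r' \gg 0$, finitely
many global sections generate $\cG(r'F)$ along $\zeta^{-1}(0)$, and this fibre
contains the centres of all points of $K_1,\ldots,K_5$. Consider the monomials
of degree $k$ in these sections and of degree $k a_i$ in each pair $u_i$. They
are sections of a line bundle from $B$ of degree $0$ on $C_v$. The maximum of
the logarithms of their absolute values is $k(\varphi_\cG + \ell'_\lambda)$ on
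$K_1,\ldots,K_5$. We conclude in the same way.

\medskip

\noindent
\emph{Step 2.} Let $K'$ be as above and let $\lambda \in \Lambda_\bR$. Put
$m_w := \max_{K'_w} \ell_\lambda$ for $w \neq 3$, and
$m_3 := \max_{K'_3} \ell'_\lambda$. By (\ref{eqn:relation}), the numbers
$\delta_v := \delta_v(h^v_\lambda;K')$ are
\begin{align*}
\delta_0 &= m_5 - 3m_0 + m_1 + m_6, & \delta_4 &= m_3 - 14 m_4 + 7 m_5, \\
\delta_1 &= m_0 - 2m_1 + m_2, & \delta_5 &= m_4 - 2m_5 + m_0, \\
\delta_2 &= m_1 - 2m_2 + m_3, & \delta_6 &= m_0 - 7m_6, \\
\delta_3 &= m_2 - 2m_3 + 7m_4.
\end{align*}
They satisfy the identity
\begin{equation}\label{eqn:identity}
7\delta_0 + 6\delta_1 + 5\delta_2 + 4\delta_3 + 3\delta_4 + 14\delta_5
+ \delta_6 = 0.
\end{equation}

Assume that $\delta_v \ge 0$ for all $v$. Then all the $\delta_v$ vanish. Let
$K'[\lambda]_w \subset K'_w$ be the non-empty compact set on which the maximum
$m_w$ is attained. By (\ref{eqn:relation}), it is the maximum locus of
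$h^v_\lambda$ on $K'_w$ whenever $C_v \cdot C_w \ne 0$. For continuous functions
$\varphi$, $h$ on a compact space, $\max(\varphi + ch) - c \max h$ tends, as
$c \to \infty$, to the maximum of $\varphi$ on the maximum locus of $h$.
Therefore
\begin{equation}\label{eqn:step2}
\delta_v(\varphi; K'[\lambda]) =
\lim_{c \to \infty} \delta_v(\varphi + c\, h^v_\lambda; K')
\end{equation}
for all $v$ and all continuous $\varphi$.

\medskip

\noindent
\emph{Step 3.} The nef class $\Theta$ is a limit of ample rational classes
$\lambda + r\Phi$, as one sees by adding small multiples of $H$. By
(\ref{eqn:step1}), we get $\delta_v(h^v_\Theta;K) \ge 0$ for all $v$. So Step 2
applies, and we put $K' := K[\Theta]$.

Suppose that $\cG$ is filtered by quotients of sums of line bundles $M_j$, and
that the real numbers $r$ and $b > 0$ satisfy
\begin{equation}\label{eqn:cond}
(M_j + rF) \cdot \theta \ge 0, \qquad (M_j + rF) \cdot D + b > 0
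\end{equation}
for all $j$. Let $\varepsilon > 0$. By Lemma \ref{lem:nef} (ii), applied to both
copies of $S$, the classes
$$
(M_j,0,0) + r\Phi + b\Psi + \varepsilon H + c\,\Theta
$$
are ample for all $c \gg 0$. Hence the twist of $\cG$ by any rational class close
to $r\Phi + b\Psi + \varepsilon H + c\,\Theta$ is ample. By (\ref{eqn:step1})
and continuity,
$$
\delta_v \big( \varphi_\cG + b\, h^v_\Psi + \varepsilon h^v_{\lambda_0}
+ c\, h^v_\Theta; K \big) \ge - (r + \varepsilon r_0)\, d_v.
$$
Let $c \to \infty$, using (\ref{eqn:step2}), and then let $\varepsilon \to 0$.
We obtain
\begin{equation}\label{eqn:step3}
\delta_v(\varphi_\cG + b\, h^v_\Psi; K') \ge - r\, d_v.
\end{equation}

Taking $\cG = \cO_S$, $r = 0$ and $b = 1$, we see that Step 2 applies to $K'$ and
$\Psi$. Put $K'' := K'[\Psi]$. The second condition in (\ref{eqn:cond}) holds for
all large $b$. Letting $b \to \infty$ in (\ref{eqn:step3}), we get
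\begin{equation}\label{eqn:final}
\delta_v(\varphi_\cG; K'') \ge - r\, d_v \quad \text{if }
(M_j + rF) \cdot \theta \ge 0 \text{ for all } j.
\end{equation}

\medskip

\noindent
\emph{Step 4.} Put $p_w := \max_{K''_w} \xi \ge 0$. The bundle $\cE$ is a
quotient of a sum of line bundles. So (\ref{eqn:final}) applies to it with $r$
large, and gives $\delta_v(\xi;K'') \ge 0$ for $v = 0,\ldots,5$. The sum of these
six inequalities is
$$
p_6 - p_0 \ge 0.
$$
By (U), we may also apply (\ref{eqn:final}) to $\cE \otimes \cE' \otimes \cE'$,
with $v = 6$ and some $r < 0$. In view of (\ref{eqn:xi}), this yields
$$
0 < \max_{K''_0} (\xi + 2\xi') - 7 \max_{K''_6} (\xi + 2\xi')
\le 3p_0 - 7p_6 \le -4p_6 \le 0,
$$
a contradiction.
\end{proof}

Our main result now follows.

\begin{theorem}\label{thm:main}
There is a smooth morphism of smooth complex varieties $\cX \to T$, whose closed
fibres are quasi-affine varieties, such that:

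\smallskip

\noindent
{\rm (i)} $\cX_t$ is affine for a Zariski dense set of closed points $t \in T$.

\smallskip

\noindent
{\rm (ii)} $\cX_t$ is not affine for very general $t$, and the generic fibre is
not affine.

\smallskip

In particular, the affine locus of $\cX \to T$ is not constructible.
\end{theorem}

\begin{proof}
Take $T$ as in Proposition \ref{prop:family}. The $Z(\cE_t)$ form an affine bundle
over $S \times T$; let $\cX$ be its pull-back to $X \times T$. Then
$\cX_t = X \times_S Z(\cE_t)$, and the assertions on closed fibres follow from
Propositions \ref{prop:nonaffine} and \ref{prop:affine}. If the generic fibre were
affine, then so would be all fibres over a dense open subset of $T$; but such a
subset contains very general points. Finally, a dense constructible subset of $T$
contains the generic point.
\end{proof}

\section{Some consequences}

\subsection{Other ground fields}

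Recall that the cohomological dimension of a noetherian scheme is the largest
integer $i$ such that some quasi-coherent sheaf has non-zero $H^i$. By Serre's
criterion, it vanishes exactly for affine schemes.

\begin{proposition}\label{prop:field}
Over any algebraically closed field $k$ of characteristic zero, there is a smooth
morphism of varieties with a dense set of affine closed fibres and a non-affine
generic fibre. In particular, the cohomological dimension of the fibres is not a
constructible function.
\end{proposition}

\begin{proof}
Affineness is insensitive to field extensions, so we may assume that
$k = \overline{\bQ}$. The family of Theorem \ref{thm:main} is defined over a
finitely generated $k$-subalgebra of $\bC$. Thus it is the pull-back of a smooth
morphism of $k$-varieties $\cX_0 \to T_0$ under a dominant morphism of schemes
$T \to T_0$. The affine locus of $\cX_0 \to T_0$ is dense, and does not contain the
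generic point. Together with any point, it contains a dense open subset of its
closure. Hence its closed points are dense as well.
\end{proof}

\subsection{Local cohomology}

\begin{proposition}\label{prop:local}
There exist an affine complex variety $T$, a finitely generated $\cO(T)$-algebra
$R$ and elements $f,g \in R$ with the following properties, where $R_t$ denotes the
fibre at $t$:

\smallskip

\noindent
{\rm (i)} $H^2_{(f,g)}(R_t)$ vanishes for a dense set of closed points $t$, but not
for the generic point.

\smallskip

\noindent
{\rm (ii)} For these closed points, $(fg)^n \in (f^{n+1},g^{n+1}) R_t$ for some $n$;
but the least such $n$ is unbounded.
\end{proposition}

\begin{proof}
In the construction, we may choose $T$ affine, and $B_0$ so small that $o$ is the
zero set of two functions $f,g$. The affine morphism $\cX \to B^\circ \times T$
extends to a morphism of finite type $\Spec R \to B_0 \times T$. Then $\cX_t$ is
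the complement of the zero set of $f,g$ in $\Spec R_t$, and
$H^2_{(f,g)}(R_t) = H^1(\cX_t,\cO_{\cX_t})$.

If $\cX_t$ is affine, this group vanishes. So does the class of $1/fg$, which means
that $(fg)^n = a f^{n+1} + b g^{n+1}$ for some $n$ and some $a,b \in R_t$.
Conversely, given such a relation, $a/g^n$ and $b/f^n$ extend to regular functions
on $\cX_t$. They show that $f,g$ generate the unit ideal of $\cO(\cX_t)$, so that
$\cX_t$ is affine. Thus the three conditions are equivalent, and (i) follows from
Theorem \ref{thm:main}.

For fixed $n$, the set of points $t$ such that
$(fg)^n \in (f^{n+1},g^{n+1})R_t$ is constructible, by generic freeness. It does
not contain the generic point, so it is not dense. This proves (ii).
\end{proof}

\begin{remark}
The fibres in Theorem \ref{thm:main} have large dimension, because of the variables
added in Proposition \ref{prop:forcing}. We do not know the least possible
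dimension, nor whether $T$ can be taken to be a curve.
\end{remark}

\end{document}
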